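\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,array,booktabs}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cent}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\ad}{ad}
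\newcolumntype{A}{>{$}l<{$}}
\renewcommand{\arraystretch}{1.2}

\title{A short classification of complex homogeneous surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, independent of Lie's list of Lie algebras of vector
fields, of McKay's classification of complex homogeneous surfaces together
with their groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of McKay's classification \cite{McKay} of
\emph{complex homogeneous surfaces}: pairs $(X,G)$ in which $G$ is a connected
complex Lie group with a transitive, effective, holomorphic action on a complex
surface $X$. The answer is tabulated in section~\ref{section:tables}.

\begin{theorem}\label{theorem:main}
Up to isomorphism, the complex homogeneous surfaces are the entries of
table~\ref{table:simply}, which are simply connected, and the entries of
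table~\ref{table:quotients}, which are not. Entries in different rows are not
isomorphic. Entries in the same row are isomorphic exactly when their parameters
agree up to the identification given in that row.
\end{theorem}

The statement incorporates a few corrections to the table in \cite{McKay}; see
remark~\ref{remark:corrections}.

Lie \cite{Lie} found the local actions, and Draisma \cite{Draisma} surveys that
work. Azad, Biswas and their coauthors \cite{ABMS,ABFM,ABS} gave modern proofs of
Lie's local results. Mostow \cite{Mostow} and Komrakov, Churyumov and Doubrov
\cite{KCD} treated real surfaces. Tits \cite{Tits} determined the compact complex
surfaces which carry a transitive action, and Huckleberry and Livorni \cite{HL}
dropped compactness. Gorbatsevich \cite{Gorbatsevich} studied the actions on
simply connected complex surfaces, starting from Lie's list. McKay \cite{McKay}
also starts from that list, and computes the quotients of its members one by one.

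We use none of these classifications. Working globally from the start replaces
the local classification by two short arguments: the Killing form bounds the
dimension of a semisimple group by $8$, while an abelian ideal makes the surface
an affine plane or a bundle over $\PP^1$ or $\C$. Among the quotients, the
delicate ones are those of the families $B\beta1$ and $D2$. We treat these
together, and rescale the \emph{deck group} to have period $1$. One normal form
then covers twenty of the families in \cite{McKay}.

Several ingredients are old. Lemma~\ref{lemma:covering} is the standard way to
pass to quotients, used in \cite{Mostow,McKay}. The filtration in
lemma~\ref{lemma:Killing} is that of Guillemin and Sternberg \cite{GS}, and
pairing it with the Killing form is a familiar device in the study of primitive
Lie algebras. Lemma~\ref{lemma:curves} is due to Lie. Fibering by the orbits of a
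normal subgroup is a basic method in \cite{HL}, and Doubrov \cite{Doubrov}
describes foliated homogeneous spaces locally by line bundles and spaces of
sections. The divisor notation and the coordinate changes for the $B\beta$
families come from \cite{McKay}, as do our versions of Lie's labels. Beyond this
we need only textbook facts about Lie groups, Lie algebras and line bundles on
$\PP^1$.

\section{Coverings and deck groups}

We regard the Lie algebra $\fg$ of $G$ as an algebra of vector fields on $X$. An
\emph{isomorphism} $(X,G)\to(X',G')$ is a biholomorphism which conjugates $G$ to
$G'$, or equivalently carries $\fg$ to $\fg'$. Let $H$ be the stabilizer of a
base point. Its Lie algebra $\fh$ contains no nonzero ideal of $\fg$. If $X$ is
simply connected then $H$ is connected, and $X=\tilde G/\tilde H$, where
$\tilde G$ is the universal covering group of $G$ and $\tilde H$ is the connected
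subgroup with Lie algebra $\fh$. In that case $(\fg,\fh)$ determines $(X,G)$.

\begin{lemma}\label{lemma:covering}
Suppose that $X$ is simply connected. The group $\Cent$ of biholomorphisms
commuting with $G$ acts simply transitively on the set of fixed points of $H$.
Each discrete subgroup $\Gamma\subset\Cent$ gives a complex homogeneous surface
$(X/\Gamma,G/(G\cap\Gamma))$, and every complex homogeneous surface arises in
this way. Two of them are isomorphic if and only if some isomorphism of their
simply connected coverings conjugates one group $\Gamma$ to the other.
\end{lemma}

\begin{proof}
The equivariant maps of $G/H$ to itself are the maps $gH\mapsto gnH$ with $nH$
fixed by $H$. As $H$ is connected, this says that $n$ lies in the normalizer $N$
of $H$. So $\Cent\cong N/H$ acts freely and properly, and a subgroup $\Gamma$
acts properly discontinuously exactly when it is discrete. The elements of $G$
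acting trivially on $X/\Gamma$ are those which are deck transformations.
Conversely, given any $(X',G')$, lift the action of $\tilde G'$ to the universal
covering surface. The lifted action has open orbits, so is transitive, and it
commutes with the deck group. Finally, isomorphisms lift to universal coverings.
\end{proof}

From now on $X$ is simply connected, and $X'=X/\Gamma$ denotes a quotient. The
letter $\Delta$ always stands for a discrete subgroup of $\C$.

\section{Division into families}

\begin{lemma}\label{lemma:Killing}
Let $\fg$ be semisimple, and let $\fh$ be a subalgebra of codimension $d$
containing no nonzero ideal. Then $\dim\fg\le d^2+2d$. If equality holds, then
$\fh\to\fgl(\fg/\fh)$ is onto.
\end{lemma}

\begin{proof}
Put $\fg^0=\fg$, $\fg^1=\fh$ and
$\fg^{j+1}=\{x\in\fg^j : [x,\fg]\subset\fg^j\}$ for $j\ge1$. (These are the
vector fields vanishing to order at least $j+1$ at the base point.) The chain
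ends in an ideal contained in $\fh$, hence in $0$, and the Jacobi identity gives
$[\fg^i,\fg^j]\subset\fg^{i+j-1}$. If $x\in\fg^2$ and $y\in\fh$, then
$\ad x\ad y$ maps each $\fg^j$ into $\fg^{j+1}$, so it has trace zero. Thus
$\fg^2$ is orthogonal to $\fh$ under the Killing form, and $\dim\fg^2\le d$.
Since $\fh/\fg^2$ embeds in $\fgl(\fg/\fh)$, we get $\dim\fg\le d+d^2+d$.
\end{proof}

\begin{lemma}\label{lemma:curves}
Let $\fp$ be a subalgebra of codimension $1$ in a Lie algebra $\fg$, containing
no nonzero ideal. Then $(\fg,\fp)$ comes from $\PSL_2$ acting on $\PP^1$, or from
the translation group or the affine group $\Aff$ acting on $\C$.
\end{lemma}

\begin{proof}
If $\fg$ is semisimple then $\dim\fg\le3$, so $\fg=\fsl_2$ and $\fp$ is a Borel
subalgebra. Otherwise take an abelian ideal $\fa\ne0$. Then $\fg=\fa+\fp$, so the
centralizer of $\fa$ in $\fp$ is an ideal of $\fg$, and vanishes. Hence
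$\fa\cap\fp=0$, $\dim\fa=1$ and $\fp\subset\fgl(\fa)$.
\end{proof}

\begin{proposition}\label{proposition:families}
One of the following holds.
\begin{enumerate}
\item The Lie algebra $\fg$ is semisimple.
\item $X=\C^2$, and $G$ is $\GL_2\ltimes\C^2$ or $\SL_2\ltimes\C^2$. These are
$A2$ and $A3$.
\item There is an equivariant holomorphic fiber bundle $X\to Y$ over one of the
three homogeneous curves of lemma~\ref{lemma:curves}, and an abelian ideal
$\fa\subset\fg$ whose orbits are the fibers. The fiber $F$ has the form
$\C/\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\fg$ is not semisimple, take an abelian ideal $\fa\ne0$, and let $A\subset G$
be its connected subgroup. As $A$ is normal, all of its orbits have the same
dimension.

Suppose that this dimension is $2$. Then $A$ is transitive and abelian, so simply
transitive. Therefore $X\cong A\cong\C^2$ and $G=H\ltimes\C^2$ with
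$H\subset\GL_2$. If $H$ preserves no line, then $\fh$ is not solvable, so is
$\fsl_2$ or $\fgl_2$, which is (2). If $H$ preserves a line, replace $\fa$ by the
translations along that line.

We may thus assume that the orbits are curves, so that $\fp=\fa+\fh$ has
codimension $1$. Divide by the largest ideal of $\fg$ contained in $\fp$ and
apply lemma~\ref{lemma:curves}. We obtain a transitive action of $\tilde G$ on
$Y=\PP^1$ or $\C$, with $\fa$ acting trivially. The stabilizer $P$ of a point has
Lie algebra $\fp$, and is connected because $Y$ is simply connected. So
$X=\tilde G/\tilde H\to\tilde G/P=Y$ is a bundle with connected fibers. The
orbits of $A$ are open in the fibers, hence equal to them. In particular $F$ is a
$1$-dimensional quotient of the connected abelian group $A$.
\end{proof}

In case (2) the stabilizer fixes only one point, so $\Cent=1$ and there are no
quotients. In case (3) we call a vector field \emph{vertical} if it is tangent to
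the fibers, and write $\fk$ for the ideal of vertical fields in $\fg$. If $F=\C$,
then every automorphism of a fiber is affine, and $A$, being transitive and
abelian, acts on each fiber by translations.

\section{\texorpdfstring{$A1$, $B\delta1$, $C7$, $C9$}{A1, Bdelta1, C7, C9}:
semisimple groups}\label{section:semisimple}

\subsection{Normal forms}

By lemma~\ref{lemma:Killing}, a semisimple $\fg$ has dimension at most $8$, so is
$\fsl_2$, $\fsl_2\times\fsl_2$ or $\fsl_3$.

If $\fg=\fsl_2$, then $\fh$ is spanned by a nilpotent element or by a semisimple
one. These give $\C^2\setminus0$, which is $B\delta1$, and
$\PP^1\times\PP^1\setminus\text{diagonal}$, which is $C9$. Both surfaces are
simply connected, the second being a $\C$-bundle over $\PP^1$.

If $\fg=\fsl_2\times\fsl_2$, then $\dim\fh=4$, so $\fh$ meets each factor in a
nonzero proper subalgebra. That subalgebra is an ideal in the projection of $\fh$
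to the factor. As $\fsl_2$ is simple, each projection is proper, and lies in a
Borel subalgebra. By dimension, $\fh$ is a product of Borel subalgebras, and
$X=\PP^1\times\PP^1$. This is $C7$.

If $\fg=\fsl_3$, equality holds in lemma~\ref{lemma:Killing}, so $\fh$ maps onto
$\fgl_2$ and is not semisimple. An irreducible Lie algebra of traceless matrices
is semisimple, so $\fh$ preserves a line or a plane in $\C^3$, and by duality we
may assume a line. The stabilizer of a line has dimension $6=\dim\fh$, so
$X=\PP^2$. This is $A1$.

\subsection{Quotient spaces}

For $A1$ and $C7$ the stabilizer fixes only one point. For $C9$ it fixes exactly
$(0,\infty)$ and $(\infty,0)$, so $\Cent$ is generated by the exchange of the two
factors, which is not in $G$. The quotient consists of the unordered pairs of
distinct points of $\PP^1$, and is the complement of a conic in $\PP^2$.

For $B\delta1$ the stabilizer of a vector fixes exactly the multiples of that
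vector, so $\Cent=\C^\times$ is the group of scalars. Its discrete subgroups are
$\Z_m$ and $\Z_m\times\langle q\rangle$, where $\Z_m$ denotes the $m$-th roots of
unity and $0<|q|<1$. All automorphisms of $\SL_2$ are inner, so all automorphisms
of $(X,G)$ lie in $G\Cent=\GL_2$ and commute with $\Cent$. Hence distinct
subgroups give nonisomorphic quotients.

\section{\texorpdfstring{$B\delta2$, $B\delta3$, $B\delta4$, $C5$, $C6$}
{Bdelta2, Bdelta3, Bdelta4, C5, C6}: bundles over the projective line}
\label{section:projective}

\subsection{Normal forms}

Suppose that $Y=\PP^1$. By Levi's theorem $\fg=\fsl_2\ltimes\fk$. So $\SL_2$ acts
on $X$, and $X=\SL_2\times_BF$, where $B$ is a Borel subgroup. The map
$\pi_2(\PP^1)\to\pi_1(F)$ is onto, so $F$ is $\C^\times$ or $\C$. Write $E$ for
the Euler field, which generates the scalings of the fibers of a line bundle.

If $F=\C^\times$, the connected group $B$ acts on $F$ by a character. So $X$ is
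the complement of the zero section in some $\OO(m)$, with fundamental group
$\Z/m\Z$. Hence $m=\pm1$, and after inverting the fiber coordinate if necessary,
$X=\C^2\setminus0$. A field in $\fk$ is complete on each fiber, so equals $hE$
for a holomorphic function $h$ on $\PP^1$, and $h$ is constant. Thus
$\fg=\fgl_2$. This is $B\delta2$.

If $F=\C$, then $X$ is a bundle of affine lines. The translations of its fibers
form a line bundle, of which $\fa$ is a nonzero space of sections. This line
bundle is therefore $\OO(n)$ with $n\ge0$. Since $H^1(\PP^1,\OO(n))=0$, the
bundle $X$ has sections. They form an affine space over
$S^n=H^0(\PP^1,\OO(n))$, in which $\SL_2$ has a fixed point by complete
reducibility. Taking that point as zero section identifies $X$ equivariantly with
$\OO(n)$. A field in $\fk$ is affine on each fiber, so equals $hE+\sigma$ with
$\sigma\in S^n$ and, as before, $h$ constant. The $\SL_2$-module $S^n$ is
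irreducible, so $\fa=S^n$, and
\[
\fk=S^n\quad\text{or}\quad\fk=\C E\oplus S^n.
\]
These are $B\delta3$ and $B\delta4$ if $n\ge1$, and $C5$ and $C6$ if $n=0$.

\subsection{Equivalent actions}

The groups found so far are not solvable, while those of the next section are.
Among the actions found so far, the only ones with isomorphic Lie algebras are
$B\delta1$ and $C9$; $B\delta2$ and $C5$; $A3$ and $B\delta3$ with $n=1$; and
$A2$ and $B\delta4$ with $n=1$. In each of these pairs, the second surface has
the homotopy type of a $2$-sphere and the first does not. So no two of the
actions are isomorphic.

\subsection{Quotient spaces}

For $B\delta2$ we have $\Cent=\C^\times$, as for $B\delta1$. An automorphism
normalizes $[G,G]=\SL_2$, so again distinct subgroups give nonisomorphic
quotients.

On $\OO(n)$, take the base point in the zero section. Then $H$ contains the image
of $B$, so its fixed points lie in a single fiber. If $n\ge1$, or if $E\in\fg$,
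then $H$ contains nontrivial scalings of that fiber, and $\Cent=1$. In the
remaining case $C5$, the group $\Cent\cong\C$ consists of the translations of the
fiber coordinate $w$ and lies in $G$. The quotients are $\PP^1\times(\C/\Delta)$.
Automorphisms act linearly on $\Cent$, and $w\mapsto\nu w$ is an automorphism for
every $\nu\ne0$. So the invariant is $\Delta$ up to scale.

\section{\texorpdfstring{$B\beta$ and $B\gamma$}{Bbeta and Bgamma}:
bundles over the affine line}\label{section:affine}

\subsection{Normal forms}

For an effective divisor $D=\sum n_\lambda[\lambda]$ of positive degree on $\C$,
let $V_D$ be the span of the functions $z^je^{\lambda z}$ with
$0\le j<n_\lambda$. Every nonzero finite dimensional space $V$ of entire
functions stable under $d/dz$ is $V_D$ for a unique $D$: it is the solution space
of $p(d/dz)f=0$, where $p$ is the characteristic polynomial of $d/dz$ on $V$. We
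write $\lambda\in D$ if $n_\lambda>0$, and $\mu D+\kappa$ for the image of $D$
under $\lambda\mapsto\mu\lambda+\kappa$. Let $P_n$ be the space of polynomials of
degree at most $n\ge0$.

\begin{proposition}\label{proposition:normal}
If $Y=\C$, then $X$ has global coordinates $(z,w)\in\C^2$ in which $\fg$ is one
of
\[
\begin{array}{ll}
B\beta1 & \langle\partial_z\rangle+V_D\partial_w,\\
B\beta2 & \langle\partial_z,\ w\partial_w\rangle+V_D\partial_w,\\
B\gamma1,\ B\gamma2 & \langle\partial_z,\ z\partial_z+cw\partial_w\rangle
  +P_n\partial_w \qquad (c\ne0,\ c=0\text{ respectively}),\\
B\gamma3 & \langle\partial_z,\ z\partial_z+((n+1)w+z^{n+1})\partial_w\rangle
  +P_n\partial_w,\\
B\gamma4 & \langle\partial_z,\ z\partial_z,\ w\partial_w\rangle+P_n\partial_w.
\end{array}
\]
These are the Lie algebras of the transitive groups in the lower half of
table~\ref{table:simply}.
\end{proposition}

\begin{proof}
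Choose a field in $\fg$ lying over $\partial_z$. Its flow identifies $X$ with
$\C\times F$, and the field with $\partial_z$. As $X$ is simply connected,
$F=\C$. The elements of $G$ are affine on the base and on the fibers, so every
field in $\fg$ has the form $\xi=(\alpha z+\beta)\partial_z+(aw+b)\partial_w$,
with $a,b$ entire functions of $z$. We have
\begin{align}
[\xi,f(z)\partial_w]&=((\alpha z+\beta)f'-af)\,\partial_w,\label{eq:one}\\
[\partial_z,\xi]&=\alpha\partial_z+(a'w+b')\,\partial_w.\label{eq:two}
\end{align}
The space $V=\{f(z):f\partial_w\in\fg\}$ is nonzero, since
$\fa\subset V\partial_w$, and is stable under $d/dz$. So $V=V_D$.

If $\xi$ is vertical, then $aV\subset V$ by \eqref{eq:one}. Multiplication by $a$
then has an eigenvector, so $a$ is constant. If some $(w+b)\partial_w$ lies in
$\fg$, then $b'\in V$ by \eqref{eq:two}, and we take $w+b$ as a new coordinate
$w$. This changes $\partial_z$ only by $b'\partial_w\in\fg$. Hence we may assume
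that
\[
\fk=V\partial_w\quad\text{or}\quad\fk=\langle w\partial_w\rangle+V\partial_w.
\]
If $G$ acts on $Y$ by translations, we have reached $B\beta1$ or $B\beta2$.

Otherwise $\fg=\langle\partial_z,\xi\rangle+\fk$ with
$\xi=z\partial_z+(aw+b)\partial_w$, and $(a'w+b')\partial_w\in\fk$ by
\eqref{eq:two}. So $a=c+\kappa z$ and $b'\in V$, and $\kappa=0$ unless
$w\partial_w\in\fg$. If $w\partial_w\in\fg$, then
$b\partial_w=[\xi,w\partial_w]\in\fg$. In that case $\fg$ is spanned by $\fk$,
$\partial_z+\kappa w\partial_w$ and $z(\partial_z+\kappa w\partial_w)$. In the
new coordinate $e^{-\kappa z}w$, the last two fields are $\partial_z$ and
$z\partial_z$.

In either case $a$ is now constant, so $V$ is stable under $z\,d/dz$ by
\eqref{eq:one}. Some nonzero polynomial $p$ in $z\,d/dz$ therefore kills $V$. It
multiplies the $j$-th Taylor coefficient by $p(j)$, so $V$ consists of
polynomials. Being stable under $d/dz$, it is some $P_n$. If $w\partial_w\in\fg$,
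we have $B\gamma4$. If not, then since $b'\in P_n$ we may take
\[
\xi=z\partial_z+(cw+\varepsilon z^{n+1})\partial_w .
\]
Passing to the coordinate $w+uz^{n+1}$ keeps $\partial_z$ in $\fg$, and has the
effect
\begin{equation}\label{eq:epsilon}
(c,\varepsilon)\mapsto(c,\ \varepsilon+(n+1-c)u).
\end{equation}
So we can make $\varepsilon=0$, unless $c=n+1$ and $\varepsilon\ne0$, in which
case rescaling $w$ makes $\varepsilon=1$.
\end{proof}

\subsection{Equivalent actions}

The members of these families with $\dim V=1$ have labels of their own, listed in
table~\ref{table:simply}. If $D=[\lambda]$, the substitution
$(z,w)\mapsto(e^{-\lambda z}w,z)$ turns $B\beta2$ into $B\gamma2$ with $n=0$. So
we require $\deg D\ge2$ in $B\beta2$.

Consider the \emph{linear isotropy algebra}, the image of $\fh$ in
$\fgl(T_0\C^2)$. If $\dim V=1$, it is zero for $B\beta1$, spanned by
$\operatorname{diag}(1,c)$ for $B\gamma1$ and $B\gamma2$, spanned by a Jordan
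block with eigenvalue $1$ for $B\gamma3$, and consists of all diagonal matrices
for $B\gamma4$. Its conjugacy class separates these cases, and determines $c$ up
to $c\mapsto1/c$, which is realized by exchanging $z$ and $w$. Within $B\beta1$,
the group is abelian for $D=[0]$, which is $D1$, and nonabelian for
$D=[\lambda]$, $\lambda\ne0$, which is $D2$. Rescaling $z$ makes $\lambda=1$.

If $\dim V\ge2$, some $f\in V$ has $f(0)=0$ and $f'(0)=1$. The linear part of
$f\partial_w$ is then a nonzero nilpotent, which never occurs above. Its only
invariant line is vertical, so isomorphisms preserve the vertical foliation. The
same holds for $D2$, where that foliation is spanned by $[\fg,\fg]$.

\begin{lemma}\label{lemma:isomorphisms}
An isomorphism between two actions of proposition~\ref{proposition:normal} which
preserves the vertical foliation has the form
\[
\varphi(z,w)=(\mu z+t,\ \nu e^{\kappa z}w+g(z)),\qquad \mu,\nu\in\C^\times .
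\]
It preserves $\dim V$, $\dim\fk$ and $\dim\fg$, and takes $V_D$ to
$V_{(D+\kappa)/\mu}$. If $w\partial_w\notin\fg$, then $\kappa=0$ and $g'\in V$.
\end{lemma}

\begin{proof}
Since $\varphi$ is affine on the base and on the fibers, it has the form
$(Z,W)=(\mu z+t,\,k(z)w+g(z))$. It preserves the vertical fields, and takes
$f\partial_w$ to $kf\partial_W$. It takes $\partial_z$ to
\[
\mu\partial_Z+\Bigl(\frac{k'}{k}(W-g)+g'\Bigr)\partial_W .
\]
This field must lie in the second Lie algebra. So $k'/k$ is a constant $\kappa$,
and if $\fk=V\partial_w$ then $\kappa=0$ and $g'\in V$.
\end{proof}

Conversely, every such $\varphi$ with $\kappa=0$ and $g'\in V_D$ is an
isomorphism between actions $B\beta1$, and every such $\varphi$ with $g=0$ is one
between actions $B\beta2$. So the invariant is $D$ up to $D\mapsto\mu D$ for
$B\beta1$, and up to $D\mapsto\mu D+\kappa$ for $B\beta2$. The three dimensions
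in the lemma determine $n$, and separate all of the families except $B\gamma1$,
$B\gamma2$ and $B\gamma3$. For these, $\varphi$ is composed of an element of $G$,
a substitution $w\mapsto w+uz^{n+1}$, and rescalings of $z$ and $w$. By
\eqref{eq:epsilon} it preserves $c$, and when $c=n+1$ it preserves the vanishing
of $\varepsilon$. This proves theorem~\ref{theorem:main} for simply connected
surfaces.

\subsection{Quotient spaces of \texorpdfstring{$B\gamma$ and $D1$}{Bgamma and D1}}

These groups contain all translations of $\C^2$, so $\Cent$ consists of
translations. Translation by $(t,s)$ preserves
$z\partial_z+(cw+\varepsilon z^{n+1})\partial_w$ only if $t=cs=0$, and preserves
$w\partial_w$ only if $s=0$. So $\Cent=1$ for $B\gamma1$, $B\gamma3$ and
$B\gamma4$. For $B\gamma2$, the group $\Cent$ consists of the translations of $w$
and lies in $G$. Exactly as for $C5$, the quotients are $\C\times(\C/\Delta)$,
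with invariant $\Delta$ up to scale.

For $D1$ we have $\Cent=G=\C^2$, and the automorphisms are the affine maps. The
quotients are the groups $\C^2/\Gamma$, with invariant $\Gamma$ up to $\GL_2$.
Explicitly, if $\Gamma$ lies in a complex line, then $X'=(\C/\Delta)\times\C$.
Otherwise we can take $(1,0)$ and $(0,1)$ as two members of a basis of $\Gamma$.
In rank $2$ we get $\C^\times\times\C^\times$, and in rank $4$ a compact torus.
In rank $3$, after exchanging coordinates and changing a sign if necessary, the
third member is $(\tau,\sigma)$ with $\operatorname{Im}\tau>0$. Then $X'$ is a
$\C^\times$-bundle over $\C/(\Z+\Z\tau)$, the product bundle if $\sigma=0$.

\subsection{Quotient spaces of \texorpdfstring{$B\beta$}{Bbeta}}

We are left with $B\beta1$ for $D\ne[0]$, and $B\beta2$. An element of $\Cent$ is
an automorphism, so has the form given in lemma~\ref{lemma:isomorphisms}. It
commutes with $\partial_z$ exactly when it is
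\begin{equation}\label{eq:centralizer}
(z,w)\mapsto(z+t,\ \gamma w+s)
\end{equation}
with $t,\gamma,s$ constant. It then commutes with $w\partial_w$ exactly when
$s=0$, and with $V_D\partial_w$ exactly when $f(z+t)=\gamma f(z)$ for all
$f\in V_D$. The last condition says that
\begin{equation}\label{eq:multiplier}
\gamma=e^{\lambda t}\text{ for all }\lambda\in D,
\quad\text{and $D$ is reduced if $t\ne0$.}
\end{equation}
In particular $t$ determines $\gamma$, and if $\deg D\ge2$ the possible values of
$t$ form a cyclic group.

For $B\beta2$, a nontrivial $\Gamma$ is therefore infinite cyclic. Rescale $z$ so
that a generator has $t=1$, and replace $w$ by $e^{-\lambda z}w$ for some
$\lambda\in D$. The generator becomes $(z+1,w)$, which lies in $G$, and $D$
becomes a reduced divisor in $2\pi i\Z$. A map $\varphi$ as in
lemma~\ref{lemma:isomorphisms} can normalize this group only if $\mu=\pm1$ and
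$e^\kappa=1$, and does so if moreover $g=0$. So the invariant is $D$ up to sign
and translation by $2\pi i\Z$.

For $B\beta1$, let $\Delta$ be the group of translations of $w$ contained in
$\Gamma$, and let $T\cong\Gamma/\Delta$ be the group of values of $t$ on
$\Gamma$. Conjugation shows that $\gamma\Delta=\Delta$ for every element of
$\Gamma$.

\begin{lemma}\label{lemma:cyclic}
Either $T$ is cyclic, or $\deg D=1$, $T$ is a lattice, and after a translation of
$w$ every element of $\Gamma$ has $s=0$.
\end{lemma}

\begin{proof}
We may assume that $D=[\lambda]$ with $\lambda\ne0$. If $\Delta\ne0$, then
$\gamma\Delta=\Delta$ forces $\gamma$ to have order $1,2,3,4$ or $6$. So if
$\Delta\ne0$, or if every $\gamma$ equals $1$, then
$T\subset\frac{2\pi i}{12\lambda}\Z$ is cyclic. Otherwise $\Gamma\cong T$ is
abelian and has an element with $\gamma\ne1$. Translate $w$ so that this element
has $s=0$. Everything commuting with it also has $s=0$. Then $T$ is discrete,
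because $\Gamma$ is.
\end{proof}

By lemma~\ref{lemma:isomorphisms}, isomorphisms multiply $T$ by $\mu$, $\Delta$
by $\nu$, and $D$ by $1/\mu$. So the rank of $T$ is an invariant, which we call
the \emph{type} of the quotient. Note also that the map \eqref{eq:centralizer}
lies in $G$ exactly when $\gamma=1$ and the constant $s$ lies in $V_D$. Hence
$\Gamma\subset G$ if $0\in D$. If $0\notin D$, then $G\cap\Gamma$ consists of the
translations of $z$ contained in $\Gamma$.

\emph{Type $0$.} Here $\Gamma=\Delta$ and $X'=\C\times(\C/\Delta)$. The
invariants are $D$ and $\Delta$, up to independent rescalings.

\emph{Type $2$.} Rescale $z$ so that $D=[1]$. Then $\Gamma$ consists of the maps
$(z+t,e^tw)$ with $t$ in a lattice $\Lambda$, and $(z,e^{-z}w)$ identifies $X'$
with $(\C/\Lambda)\times\C$. Isomorphisms preserving $D$ have $\mu=1$, so
$\Lambda$ itself is the invariant.

\emph{Type $1$.} Rescale $z$ so that $T=\Z$.

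\begin{proposition}\label{proposition:type.one}
The quotients of type $1$ are given by the following data:
\begin{itemize}
\item a reduced divisor $D\ne[0]$ on which $e^\lambda$ takes a single value
$\gamma$;
\item a discrete subgroup $\Delta\subset\C$ with $\gamma\Delta=\Delta$;
\item an element $s\in\C/\Delta$, with $s=0$ if $\gamma\ne1$ or $0\in D$.
\end{itemize}
The group $\Gamma$ is generated by $\Delta$ and $(z,w)\mapsto(z+1,\gamma w+s)$.
The only identifications are
\[
(D,\Delta,s)\sim(\pm D,\ \nu\Delta,\ \pm\nu s),\qquad\nu\in\C^\times,
\]
with equal signs.
\end{proposition}

\begin{proof}
By \eqref{eq:multiplier}, the discrete subgroups with $T=\Z$ correspond exactly
to such data, with no restriction on $s\in\C/\Delta$. An isomorphism between two
of them has $\mu=\pm1$. So it is composed of a translation of $z$, which changes
nothing, and of the maps $(z,\nu w)$, $(-z,w)$ and $(z,w+g(z))$ with $g'\in V_D$.
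The first of these multiplies $\Delta$ and $s$ by $\nu$. The second replaces
$(D,\gamma,s)$ by $(-D,1/\gamma,-s/\gamma)$. The third adds
$g(z+1)-\gamma g(z)$ to $s$, and this expression vanishes for $g\in V_D$. Modulo
$V_D$, the function $g$ is an arbitrary constant $u$ if $0\notin D$, and is $uz$
if $0\in D$. So $s$ changes by $(1-\gamma)u$ or by $u$, respectively. Thus $s$
can be made zero if $\gamma\ne1$ or $0\in D$, and otherwise the third map leaves
it unchanged.
\end{proof}

A quotient of type $1$ is a bundle over $\C^\times$, via $e^{2\pi iz}$, with
fiber $\C/\Delta$ and monodromy $w\mapsto\gamma w+s$. If $\gamma=1$, the
coordinate $w-sz$ trivializes it. If $\Delta=0$ and $s=0$, the coordinate
$e^{-\lambda z}w$ does so, for any $\lambda\in D$. In all other cases
$\gamma\ne1$ and $\Delta\ne0$, so $\Gamma$ is nonabelian and the bundle is not a
product. Up to scale, these cases are $\gamma=-1$ with any $\Delta\ne0$,
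$\gamma=\pm i$ with $\Delta=\Z[i]$, and $\gamma$ of order $3$ or $6$ with
$\Delta=\Z[e^{\pi i/3}]$. Finally, the translation $(z+k,w)$ lies in $\Gamma$
exactly when the $k$-th power of the monodromy is the identity of $\C/\Delta$,
which determines $G\cap\Gamma$. By lemma~\ref{lemma:covering}, the proof of
theorem~\ref{theorem:main} is complete.

\section{The tables}\label{section:tables}

Table~\ref{table:simply} lists the simply connected surfaces, and
table~\ref{table:quotients} their proper quotients. Table~\ref{table:dictionary}
matches the quotients of $B\beta1$ with the labels of \cite{McKay}. In
$B\gamma3$, our $n$ is one less than the $n$ used there.

\begin{remark}\label{remark:corrections}
Our tables differ from the arXiv version of \cite{McKay} in three respects.
\begin{enumerate}
\item The quotients of $B\delta1$ and $B\delta2$ are listed there only for
$\Gamma=\langle q\rangle$. Groups with torsion also occur. For example, $\PSL_2$
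acts transitively and effectively on $(\C^2\setminus0)/\{\pm1\}$.
\item Some of the kernels $G\cap\Gamma$ differ. For example, in $B\beta1G$ we
have $0\in D$, so $\Gamma\subset G$ and the effective group is $G/\Gamma$, not
$G$.
\item Some parameters treated there as invariants are subject to the
identifications of proposition~\ref{proposition:type.one}. For example, $s$
matters only modulo $\Delta$.
\end{enumerate}
\end{remark}

\begin{table}[htbp]
\caption{Simply connected complex homogeneous surfaces. In the upper half,
$n\ge1$, $S^n=H^0(\PP^1,\OO(n))$, and there are no identifications. In the lower
half, $X=\C^2$, $n\ge0$, $c\in\C$, and $G$ consists of the displayed maps for all
$a,t\in\C$ and $\mu,\nu\in\C^\times$. The divisor $D$ is effective, with
$\deg D\ge1$ for $B\beta1$ and $\deg D\ge2$ for $B\beta2$. The last column gives
the labels of the members with $\deg D=1$ or $n=0$.}
\label{table:simply}
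\small
\begin{tabular}{@{}AAA@{}}
\toprule
\text{Action} & X & G\\
\midrule
A1 & \PP^2 & \PSL_3\\
A2 & \C^2 & \GL_2\ltimes\C^2\\
A3 & \C^2 & \SL_2\ltimes\C^2\\
B\delta1 & \C^2\setminus0 & \SL_2\\
B\delta2 & \C^2\setminus0 & \GL_2\\
B\delta3 & \OO(n) & (\SL_2/(\Z_n\cap\{\pm1\}))\ltimes S^n\\
B\delta4 & \OO(n) & (\GL_2/\Z_n)\ltimes S^n\\
C5 & \PP^1\times\C & \PSL_2\times\C\\
C6 & \PP^1\times\C & \PSL_2\times\Aff\\
C7 & \PP^1\times\PP^1 & \PSL_2\times\PSL_2\\
C9 & \PP^1\times\PP^1\setminus\text{diagonal} & \PSL_2\\
\bottomrule
\end{tabular}

\medskip
\begin{tabular}{@{}AAAAA@{}}
\toprule
\text{Action} & (z,w)\mapsto & f\in & \text{Identification}
 & \text{Other labels}\\
\midrule
B\beta1 & (z+t,\ w+f(z)) & V_D & D\sim\mu D & D1,\ D2\\
B\beta2 & (z+t,\ \nu w+f(z)) & V_D & D\sim\mu D+\kappa & \\
B\gamma1 & (e^az+t,\ e^{ca}w+f(z)),\ c\ne0 & P_n & c\sim1/c\text{ if }n=0
 & C8;\ D3\text{ if }c=1\\
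B\gamma2 & (\mu z+t,\ w+f(z)) & P_n & \text{none} & C2\\
B\gamma3 & (e^az+t,\ e^{(n+1)a}(w+az^{n+1})+f(z)) & P_n & \text{none} & \\
B\gamma4 & (\mu z+t,\ \nu w+f(z)) & P_n & \text{none} & C3\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[htbp]
\caption{The remaining complex homogeneous surfaces
$(X/\Gamma,\,G/(G\cap\Gamma))$, with $\Gamma\ne1$. The discrete group
$\Delta\subset\C$ acts by translating $w$, and $\Lambda\subset\C$ is a lattice.
For $B\beta2$, the divisor $D$ is reduced and lies in $2\pi i\Z$. For $B\beta1$,
we have $D\ne[0]$, and the data of type $1$ are those of
proposition~\ref{proposition:type.one}. The entry $*$ means $\Gamma$ if $0\in D$.
If $0\notin D$, it means $1$ in type $0$, and in type $1$ the group generated by
$(z+m,w)$, where $m$ is the order of $w\mapsto\gamma w+s$ on $\C/\Delta$ (take
$m=0$ if the order is infinite).}
\label{table:quotients}
\footnotesize
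\begin{tabular}{@{}AAAAA@{}}
\toprule
\text{Covering} & \Gamma & X' & G\cap\Gamma & \text{Identification}\\
\midrule
B\delta1 & \text{discrete in }\C^\times & (\C^2\setminus0)/\Gamma
 & \Gamma\cap\{\pm1\} & \text{none}\\
B\delta2 & \text{discrete in }\C^\times & (\C^2\setminus0)/\Gamma
 & \Gamma & \text{none}\\
C5 & \Delta & \PP^1\times(\C/\Delta) & \Gamma & \Delta\sim\nu\Delta\\
C9 & \text{exchange of factors} & \PP^2\setminus\text{conic} & 1 & \text{none}\\
B\gamma2,\ C2 & \Delta & \C\times(\C/\Delta) & \Gamma & \Delta\sim\nu\Delta\\
D1 & \text{discrete in }\C^2 & \C^2/\Gamma & \Gamma & \text{action of }\GL_2\\
B\beta2 & \langle(z+1,w)\rangle & \C^\times\times\C & \Gamma
 & D\sim\pm D+2\pi ik,\ k\in\Z\\
B\beta1,\text{ type }0 & \Delta & \C\times(\C/\Delta) & *
 & (D,\Delta)\sim(\mu D,\nu\Delta)\\
B\beta1,\text{ type }1 & \langle\Delta,\,(z+1,\gamma w+s)\rangle
 & \C/\Delta\to X'\to\C^\times & *
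 & (D,\Delta,s)\sim(\pm D,\nu\Delta,\pm\nu s)\\
B\beta1,\text{ type }2 & (z+t,e^tw),\ t\in\Lambda;\ D=[1]
 & (\C/\Lambda)\times\C & \Lambda\cap2\pi i\Z & \text{none}\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[htbp]
\caption{The quotients of $B\beta1$ with $D\ne[0]$, and their labels in
\cite{McKay}.}
\label{table:dictionary}
\small
\begin{tabular}{@{}AAAAAA@{}}
\toprule
\text{Type} & \operatorname{rank}\Delta & \text{Condition} & X' & \deg D\ge2
 & \deg D=1\\
\midrule
0 & 1,2 & & \C\times(\C/\Delta) & B\beta1A & D2_1,\ D2_2\\
1 & 0 & s=0 & \C^\times\times\C & B\beta1B & D2_6\\
1 & 0 & s\ne0 & \C^\times\times\C & B\beta1C & D2_3\\
1 & 1 & \gamma=1 & \C^\times\times\C^\times & B\beta1D,\ B\beta1E & D2_4\\
1 & 1 & \gamma=-1 & \text{nontrivial bundle} & B\beta1F & D2_7\\
1 & 2 & \gamma=1 & \C^\times\times(\C/\Delta) & B\beta1G,\ B\beta1H & D2_5\\
1 & 2 & \gamma\ne1 & \text{nontrivial bundle} & B\beta1I
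 & D2_8,\dots,D2_{13}\\
2 & 0 & & (\C/\Lambda)\times\C & & D2_{14}\\
\bottomrule
\end{tabular}
\end{table}

\clearpage
\end{document}
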